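\documentclass[11pt]{amsart}
\usepackage{amssymb, enumitem}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Fcal{\mathcal{F}}
\def\d{\mathrm{d}}
\def\id{\mathrm{id}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{corollary}[Thm]{Corollary}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}

\title[One-dimensional diffusions in varying environment]{Classification of one-dimensional diffusions and scaling limits in varying environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove time-inhomogeneous counterparts of Feller's classification of one-dimensional diffusions and of Stone's limit theorem. No generator or semimartingale property is assumed, and the fixed times of discontinuity may be dense. Regular diffusions are in bijection with triplets made of a space-time scale function, a flow of marginals and jump couplings. Birth-and-death processes in arbitrary varying environments converge to such a diffusion if and only if their triplets do. When the fixed jumps of the limit are invertible deterministic maps, convergence in path space is equivalent to convergence, uniformly in time, of the one-dimensional distributions from just two initial laws. Tightness never has to be checked.
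\end{abstract}

\maketitle

\section{Main results: statement and discussion}

\subsection*{Statement}
Fix $T>0$ and let $I=[0,1]$. An increasing homeomorphism reduces any other closed interval, such as $[0,\infty]$, to this case. Unless stated otherwise, processes are c\`adl\`ag, $I$-valued and indexed by $[0,T]$, with $X(0-)=X(0)$. We write $\mu_t$ and $\mu^n_t$ for the laws of $X(t)$ and $X_n(t)$. ``Increasing'' is meant in the weak sense. Measures converge weakly, and uniform convergence refers to any metric on the compact space of sub-probability measures on $I$.

We write $X_n\to X$ if there are couplings with $\E\sup_t|X_n(t)-X(t)|\to0$. This implies weak convergence in the Skorohod $J_1$ topology, and is equivalent to it when $X$ is continuous.

A pair of real random variables, or its law $\pi$, is \emph{totally positive of order two} (TP$_2$) if
\begin{equation}\label{eq:TP}
\pi(A\times B')\,\pi(A'\times B)\le \pi(A\times B)\,\pi(A'\times B')
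\end{equation}
for all intervals $A<A'$ and $B<B'$. We call a Markov process \emph{ordered} if all the pairs $(X(s),X(t))$ are TP$_2$. The following processes are ordered, however their parameters depend on time and on the state \cite{KM,Karlin}:
\begin{itemize}
\item birth-and-death processes, possibly with independent killing of the individuals at finitely many fixed times;
\item walks with steps $\pm1$ started from sites of one parity;
\item Wright--Fisher chains with an increasing selection map.
\end{itemize}
So are Galton--Watson processes in varying environment with log-concave offspring laws.

A \emph{diffusion} (in varying environment) is an ordered process $X$ such that:
\begin{enumerate}[label=\textnormal{D\arabic*)}, ref=\textnormal{D\arabic*}]
\item\label{D1} for every $t$, the laws $\mu_t$ and $\mu_{t-}$ have full support;
\item\label{D2} (Feller property) for every $t$ and $f\in C(I)$, there is a c\`adl\`ag map $s\mapsto P_{s,t}f$ from $[0,t]$ to $C(I)$ with $\E[f(X(t))\mid X(s)]=P_{s,t}f(X(s))$.
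\end{enumerate}
By Lemma~\ref{lem:paths}, a diffusion jumps only at its fixed times of discontinuity, and a continuous Markov process satisfying \ref{D2} is automatically ordered. So the diffusions without fixed discontinuities are exactly the continuous inhomogeneous Feller processes whose marginals have full support.

We say that $X$ \emph{has only catastrophes} if for every $t$ there is an increasing homeomorphism $j_t$ of $I$ with $X(t)=j_t(X(t-))$ a.s. The typical example is $j_t(x)=\theta_t x$ on $[0,\infty]$. The times with $j_t\neq\id$ may be dense, and no summability is required.

\begin{Thm}\label{thm:two}
Let $X$ be a diffusion with only catastrophes and let $X_n$ be ordered processes. Put
\[\bar\mu_t(\d x)=\E[X(0);X(t)\in\d x],\qquad \bar\mu^n_t(\d x)=\E[X_n(0);X_n(t)\in\d x].\]
Then $X_n\to X$ if and only if $\mu^n_t\to\mu_t$ and $\bar\mu^n_t\to\bar\mu_t$ uniformly in $t$. In particular, $(\mu_t,\bar\mu_t)_{t\le T}$ determines the law of $X$ among all ordered processes.
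\end{Thm}

Up to a constant, $\bar\mu_t$ is the marginal of the same Markov process started from the size-biased initial law. If the curves $(\mu^n,\bar\mu^n)$ converge only in the $J_1$ sense, the theorem applies after deterministic time changes tending to the identity, and yields weak $J_1$ convergence of $X_n$.

We turn to the classification. The \emph{scale function} of a diffusion is $S_t=P_{t,T}\id$. We call $X$ \emph{regular} if all the functions $S_t$ and $S_{t-}$ are strictly increasing. This means that there is no bottleneck: distinct states lead to distinct laws at time $T$. We call $X$ \emph{irreducible} if $P_{s,t}(x,\cdot)$ has full support whenever $s<t$ and $0<x<1$.

The \emph{triplet} of $X$ is $(S,\mu,\pi)$, where $\pi_t$ is the law of $(S_{t-}(X(t-)),S_t(X(t)))$. An abstract triplet is \emph{admissible} if:
\begin{enumerate}[label=\textnormal{T\arabic*)}]
\item $t\mapsto S_t\in C(I)$ is c\`adl\`ag, all $S_t$ and $S_{t-}$ are strictly increasing maps from $I$ to $I$, and $S_T=\id$;
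\item $t\mapsto\mu_t$ is a c\`adl\`ag curve of probability measures satisfying \ref{D1};
\item the image $\nu_t$ of $\mu_t$ under $S_t$ increases with $t$ in the convex order;
\item $\pi_t$ is a TP$_2$ martingale coupling of $\nu_{t-}$ and $\nu_t$.
\end{enumerate}
If $\nu_{t-}=\nu_t$, then $\pi_t$ must be the identity coupling. So $\pi$ matters only at countably many times.

\begin{Thm}\label{thm:class}
\textnormal{(i)} The map $X\mapsto(S,\mu,\pi)$ is a bijection from the laws of regular diffusions onto the admissible triplets. The diffusion has only catastrophes if and only if $t\mapsto\nu_t$ is continuous.

\textnormal{(ii)} Every irreducible diffusion with only catastrophes is regular.
\end{Thm}

\begin{Thm}\label{thm:stone}
Let $(S,\mu,\pi)$ be admissible and let $X$ be the corresponding diffusion. Let $X_n$ be ordered processes and put $S^n_t(x)=\E[X_n(T)\mid X_n(t)=x]$. Then $X_n\to X$ if and only if:
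\begin{enumerate}[label=\textnormal{\roman*)}]
\item $\mu^n_t\to\mu_t$ and $S^n_t\mu^n_t\to S_t\mu_t$ uniformly in $t$;
\item the law of $(S_{t-}(X_n(t-)),S_t(X_n(t)))$ tends to $\pi_t$ whenever $\nu_{t-}\ne\nu_t$.
\end{enumerate}
\end{Thm}

The absence of a tightness assumption is explained by the following criterion.

\begin{Thm}\label{thm:tight}
Let $X_n$ be ordered processes such that:
\begin{enumerate}[label=\textnormal{A\arabic*)}, ref=\textnormal{A\arabic*}]
\item\label{A1} $\liminf_n\inf_t\mu^n_t(J)>0$ for every nonempty open interval $J\subset I$;
\item\label{A2} $\E|X_n(s_n)-X_n(t_n)|\to0$ whenever $s_n$ and $t_n$ tend to the same $t$, either both from $[t,T]$ or both from $[0,t)$.
\end{enumerate}
Then for every $\eps>0$ there is a deterministic partition $0=t_0<\dots<t_m=T$ with
\begin{equation}\label{eq:osc}
\limsup_n\P\Big(\max_k\sup_{t_k\le t<t_{k+1}}|X_n(t)-X_n(t_k)|>\eps\Big)\le\eps .
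\end{equation}
In particular, $(X_n)$ is tight in the $J_1$ topology.
\end{Thm}

\subsection*{Discussion}
Bansaye, Kurtz and Simatos \cite{BKS} observed that scaling limits of population models in varying environment naturally have accumulating fixed times of discontinuity. They gave a tightness criterion allowing for this, based on an additive bound for conditional increments, and applied it to a logistic birth-and-death model with catastrophes. The underlying questions are which limits occur and when convergence holds. For branching processes these can be attacked through Laplace exponents, as done by Bansaye and Simatos \cite{BS} and by Fang and Li \cite{FL}. For general birth-and-death processes in a constant environment, they are answered by Feller's scale and speed \cite{IM} and by Stone's theorem \cite{Stone}.

Theorems~\ref{thm:class} and~\ref{thm:stone} play these two roles in varying environment. The classical scale function and speed measure are time-independent solutions of the backward and forward equations, while $S$ and $\mu$ are time-dependent ones. Unlike in the homogeneous case, we have no closed formula for them in terms of the rates. The point is that two solutions suffice, whereas the usual method requires a whole core of test functions.

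The closest earlier work is that of Lowther. Building on Kellerer \cite{Kellerer}, he proved in \cite{L1} that a continuous curve of laws increasing in the convex order is fitted by a unique ``almost-continuous'' strong Markov martingale. Its finite-dimensional distributions depend continuously on the curve. In \cite{L2} he studied finite-dimensional limits of diffusions under a uniform one-sided Lipschitz bound on the drift. There he used an inequality of type \eqref{eq:TP}, and showed that connected supports force continuous paths.

For continuous $\nu$, our Proposition~\ref{prop:mart} is in substance Lowther's theorem, and Theorem~\ref{thm:class}(i) is deduced from that proposition by a change of scale. Lowther's uniqueness proof is highly technical (see the survey \cite{BPS}). We give a short one, which also covers fixed jumps and provides the estimate needed for Theorem~\ref{thm:two}. It is a discrete energy argument for Dupire's equation \cite{Dupire}, in the spirit of Pierre's uniqueness proof for the Fokker--Planck equation \cite{HPRY}. The new ingredient is Lemma~\ref{lem:cross}. To our knowledge, Theorems~\ref{thm:two}, \ref{thm:stone} and~\ref{thm:tight}, which concern path space and impose nothing on the drift, are new.

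Total positivity cannot be weakened to stochastic monotonicity. Indeed, start from the uniform law the diffusion with generator $\frac12(x(1-x)f')'$ and the process that resamples itself uniformly at rate $1$. Both are reversible and stochastically monotone, with $\E[X(t)\mid X(0)]=\frac12+e^{-t}(X(0)-\frac12)$. So they share $\mu$, $\bar\mu$ and $S$. Speeding up the first one shows that $\mu$ alone does not suffice. Some support condition is needed for tightness, as the examples in \cite[Section 2]{L2} show. Finally, diffusions with bottlenecks are covered by Theorem~\ref{thm:two} but are not classified here.

Sections~\ref{sec:prelim}--\ref{sec:two} contain the proofs, and Section~\ref{sec:appl} gives two applications.

\section{Preliminaries on ordered processes}\label{sec:prelim}

Condition \eqref{eq:TP} says that the signed measure
\begin{equation}\label{eq:signed}
\pi(\d x,\d y)\pi(\d x',\d y')-\pi(\d x,\d y')\pi(\d x',\d y)
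\end{equation}
is nonnegative on the open set $\{x<x',\,y<y'\}$. The definition of an ordered process makes sense on any totally ordered index set, without path regularity, and it is invariant under time reversal. For probability measures we write $\lambda\preceq\lambda'$ if $\lambda(B')\lambda'(B)\le\lambda(B)\lambda'(B')$ for all intervals $B<B'$. The first lemma is classical material; see \cite{Karlin,DM}.

\begin{Lem}\label{lem:TP}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The TP$_2$ property is preserved by weak limits and by increasing maps of the coordinates.
\item If $(\xi,\eta)$ is TP$_2$ and $f$ is bounded and increasing, then $\E[f(\eta)\mid\xi]$ is an increasing function of $\xi$.
\item A Markov chain whose consecutive pairs are TP$_2$ is ordered.
\item Let $\lambda\preceq\lambda'$ with $\lambda\ne\lambda'$. If $\phi$ is bounded and increasing and $\lambda(\phi)=\lambda'(\phi)$, then $\phi$ is $\lambda$-a.e.\ constant.
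\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) is clear from \eqref{eq:signed} and \eqref{eq:TP}. For $B<B'$, let $\beta(x)$ and $\beta'(x)$ be the probabilities of $\{\eta\in B\}$ and $\{\eta\in B'\}$ given $\xi=x$. By \eqref{eq:signed}, $\beta(x)\beta'(x')-\beta(x')\beta'(x)\ge0$ for almost all $x<x'$. Taking $B$ and $B'$ complementary gives (b). For a chain of length three, condition on the middle variable. The difference between the two sides of \eqref{eq:TP} becomes the integral over $\{x<x'\}$ of a product of two such determinants, which gives (c).

For (d), take $B'=\{\phi>c\}$ and let $B$ be its complement. Then $\lambda(B')\le\lambda'(B')$, with equality for almost every $c$. If $\phi$ is not a.e.\ constant, we can choose $c$ with $\lambda(B')=\lambda'(B')\in(0,1)$. The definition of $\preceq$ then gives $\lambda'\le\lambda$ on $B$ and $\lambda\le\lambda'$ on $B'$. Hence $\lambda=\lambda'$.
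\end{proof}

In the situation of (b) we always use an increasing version. The next lemma follows Kellerer \cite{Kellerer}.

\begin{Lem}\label{lem:lip}
Let $X$ be ordered, with natural filtration $(\Fcal_t)$, and let $M(t)=h_t(X(t))$ be an $(\Fcal_t)$-martingale, where $h_t:I\to I$ is increasing. Then $M$ is ordered. If $s\le t$ and $f$ is increasing and $1$-Lipschitz, then $\E[f(M(t))\mid\Fcal_s]=\tilde f(M(s))$ with $\tilde f$ increasing and $1$-Lipschitz. Moreover, finite-dimensional limits of ordered martingales in $I$ are ordered martingales.
\end{Lem}

\begin{proof}
The conditional expectations of $f(M(t))$ and of $M(t)-f(M(t))$ are increasing functions of $X(s)$, and their sum is $M(s)$. So the first one has the form $\tilde f(M(s))$. Hence $M$ is Markov, and it is ordered by Lemma~\ref{lem:TP}(a). By the Arzel\`a--Ascoli theorem, the existence of $\tilde f$ passes to finite-dimensional limits. So do the martingale and TP$_2$ properties.
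\end{proof}

A \emph{limit point} of a sequence of bounded processes is a cluster point in the compact space of consistent families of finite-dimensional distributions. It has no path regularity a priori. For an increasing $\psi:I\to I$ we put $\psi^{-1}(c)=1\wedge\inf\{x:\psi(x)>c\}$ for $c\in I$. If $\psi$ is strictly increasing, then $\psi^{-1}$ is continuous and $\psi^{-1}\circ\psi=\id$.

\begin{Lem}\label{lem:graph}
Let $\psi_n:I\to I$ be increasing and $\psi:I\to I$ strictly increasing. Let $\xi_n$ have law $\lambda_n$, where $\lambda_n\to\lambda$, $\psi_n\lambda_n\to\psi\lambda$ and $\lambda$ has full support. Then $\psi_n^{-1}\to\psi^{-1}$ uniformly, and every limit point $(\xi,\eta)$ of $(\xi_n,\psi_n(\xi_n))$ satisfies
\[\xi=\psi^{-1}(\eta),\qquad \E[\eta\mid\xi]=\psi(\xi).\]
If $\psi$ is also continuous, then $\eta=\psi(\xi)$.
\end{Lem}

\begin{proof}
For $x<y$, testing against a bump function supported in $(x,y)$ gives $\limsup\psi_n(x)\le\psi(y)$ and $\liminf\psi_n(y)\ge\psi(x)$. Give all these functions the values $0$ at $0-$ and $1$ at $1+$. If $(x_n,c_n)\to(x,c)$ and $\psi_n(x_n-)\le c_n\le\psi_n(x_n+)$, it follows that $\psi(x-)\le c\le\psi(x+)$, so $x=\psi^{-1}(c)$. This proves the uniform convergence, the bounds $\psi(\xi-)\le\eta\le\psi(\xi+)$ and the identity $\xi=\psi^{-1}(\eta)$. The conditional expectation comes from $\psi_n\lambda_n\to\psi\lambda$. If $\psi$ is continuous, then given $\xi$ the variable $\eta-\psi(\xi)$ has constant sign and mean zero, so it vanishes.
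\end{proof}

\begin{Lem}\label{lem:young}
Let $\eta,\eta'$ be $I$-valued with $\E[\eta'\mid\eta]=\eta$, and let $\gamma:I\to I$ be continuous and increasing. If $\gamma(\eta)$ and $\gamma(\eta')$ have the same law and $\E[\eta\gamma(\eta)]=\E[\eta'\gamma(\eta')]$, then $\gamma(\eta)=\gamma(\eta')$ a.s.
\end{Lem}

\begin{proof}
Extend $\gamma$ by constants, let $\Gamma$ be a primitive and let $\Gamma^*$ be its Legendre transform. In Young's inequality $\eta'\gamma(\eta)\le\Gamma(\eta')+\Gamma^*(\gamma(\eta))$, the left side has mean $\E[\eta\gamma(\eta)]$. The right side has mean $\E[\Gamma(\eta')+\Gamma^*(\gamma(\eta'))]=\E[\eta'\gamma(\eta')]$. So equality holds a.s., which means that $\gamma(\eta)=\Gamma'(\eta')$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tight}}

\subsection*{First step}
We approximate $X_n$ by finitely many martingales. Call a partition \emph{$\eta$-fine} if, for all large $n$, $\E|X_n(s)-X_n(s')|\le\eta$ whenever $s$ and $s'$ lie in the same cell $[t_k,t_{k+1})$. By \ref{A2}, for each $t$ this bound holds on $(t-\delta,t)$ and on $[t,t+\delta)$ for some $\delta>0$. By compactness, $\eta$-fine partitions exist for every $\eta>0$.

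Fix a small $\eps>0$. By \ref{A1} there is $\alpha>0$ such that, for large $n$, every subinterval of $I$ of length $\eps$ has $\mu^n_t$-mass at least $\alpha$ for all $t$. Fix an $(\alpha\eps/2)$-fine partition, with $L$ cells. For $s$ in a cell $[a,b)$ let
\[Z(s)=\E[X_n(b-)\mid X_n(r),\,r\le s]=\psi(X_n(s)),\]
where $\psi:I\to I$ is increasing. If $\psi(x)>x+2\eps$ for some $x$, then $\psi-\id>\eps$ on $[x,x+\eps]\subset I$. This contradicts $\E|Z(s)-X_n(s)|\le\alpha\eps/2$. The case $\psi(x)<x-2\eps$ is symmetric. Thus $Z$ is a martingale on each of the $L$ cells, and
\begin{equation}\label{eq:Z}
|Z(s)-X_n(s)|\le2\eps\quad\text{a.s.}
\end{equation}

\subsection*{Second step}
We show that large increments are of second order. Refine the partition to an $\eta$-fine one $(t_k)$, with $\eta\le\alpha\eps/2$. Put $\xi_k=X_n(t_k)$, $\xi'_k=X_n(t_{k+1}-)$ and $p_k(r)=\P(|\xi_k'-\xi_k|>r)$. Markov's inequality, \eqref{eq:Z} and the orthogonality of martingale increments give
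\begin{equation}\label{eq:p}
p_k(\eps)\le\eta/\eps\le\alpha/2,\qquad \sum_kp_k(5\eps)\le L/\eps^2 .
\end{equation}
If $\xi'_k-\xi_k>16\eps$, there is a positive multiple $x\le1-9\eps$ of $\eps$ with $\xi_k\le x-6\eps$ and $\xi'_k\ge x+9\eps$. With $J=[x,x+3\eps]$, inequality \eqref{eq:TP} gives
\[\P(\xi_k\le x-6\eps,\ \xi'_k\ge x+9\eps)\,\P(\xi_k\in J,\ \xi'_k\in J)\le p_k(5\eps)^2 .\]
The second factor is at least $\alpha-p_k(\eps)\ge\alpha/2$. We sum over $x$ and treat downward increments in the same way, and obtain
\begin{equation}\label{eq:square}
p_k(16\eps)\le\frac4{\alpha\eps}\,p_k(5\eps)^2 .
\end{equation}

\subsection*{Third step}
If $\sup_{t_k\le s<t_{k+1}}|X_n(s)-\xi_k|>25\eps$, then by \eqref{eq:Z} the submartingale $(|Z(s)-Z(t_k)|-20\eps)^+$ exceeds $\eps$ at a rational time of the cell. By Doob's inequality and \eqref{eq:Z}, this has probability at most $p_k(16\eps)/\eps$. By \eqref{eq:p} and \eqref{eq:square}, the sum over $k$ is at most $4L\eta/(\alpha\eps^5)$. Since $L$ and $\alpha$ do not depend on $\eta$, this proves \eqref{eq:osc}. Tightness follows from \cite[Theorem 13.2]{Bill}. \qed

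\subsection*{Two consequences}

\begin{Lem}\label{lem:paths}
A diffusion a.s.\ jumps only at its fixed times of discontinuity. A continuous Markov process satisfying \ref{D2} is ordered.
\end{Lem}

\begin{proof}
For a bump function $f$, the c\`adl\`ag function $t\mapsto\mu_t(f)$ has positive values and positive left limits, so it is bounded away from $0$. Hence Theorem~\ref{thm:tight} applies to the constant sequence $X_n=X$. Taking $\eps=2^{-i}$ shows that a.s.\ all jumps occur in a deterministic countable set. This proves the first claim.

The second claim is the argument of Karlin and McGregor \cite{KM}. Let $X'$ be an independent copy of $X$, and let $f_1,f_2\ge0$ be continuous with $\operatorname{supp}f_1<\operatorname{supp}f_2$. On $\{X(s)<X'(s)\}$, stop the martingale
\[P_{r,t}f_1(X(r))P_{r,t}f_2(X'(r))-P_{r,t}f_2(X(r))P_{r,t}f_1(X'(r)),\qquad s\le r\le t,\]
when the two copies meet. Its final value is nonnegative, hence so is its value at time $s$. This gives the positivity of \eqref{eq:signed}.
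\end{proof}

\begin{Lem}\label{lem:auto}
Let $X$ be a diffusion and let $X_n$ be ordered. Let $h^n_t:I\to I$ be increasing and such that $h^n_t(X_n(t))$ is a martingale or a reversed martingale. Assume that $(\mu^n_t,h^n_t\mu^n_t)$ converges uniformly to a c\`adl\`ag curve $(\mu_t,h_t\mu_t)$ with left limits $(\mu_{t-},h_{t-}\mu_{t-})$, where all $h_t$ and $h_{t-}$ are strictly increasing. Then \ref{A1} and \ref{A2} hold, and $X_n\to X$ as soon as the finite-dimensional distributions converge.
\end{Lem}

\begin{proof}
Condition \ref{A1} is inherited from $X$. Let $s_n,t_n$ be as in \ref{A2}, and let $(\xi,\eta,\xi',\eta')$ be a limit point of the values of $(X_n,h^n(X_n))$ at these two times. Put $\gamma=h_t^{-1}$ or $\gamma=h_{t-}^{-1}$, according to the side. By Lemma~\ref{lem:graph}, $\xi=\gamma(\eta)$ and $\xi'=\gamma(\eta')$ have the same law, and $\E[\eta\xi]=\E[\eta'\xi']$. In one order or the other, $(\eta,\eta')$ is a martingale. Lemma~\ref{lem:young} gives $\xi=\xi'$, which is \ref{A2}.

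For the last claim, take a common refinement of the partitions given by Theorem~\ref{thm:tight} for $(X_n)$ and for $X$. Then couple $X_n$ and $X$ so that they are close at its finitely many points.
\end{proof}

\section{Ordered martingales with given marginals}

\begin{Prop}\label{prop:mart}
Let $(\nu_t)_{t\le T}$ be a right-continuous family of laws on $I$, increasing in the convex order. For each $t$ let $\pi_t$ be a TP$_2$ martingale coupling of $\nu_{t-}$ and $\nu_t$. Then there is an ordered martingale $M$, unique in law, such that $(M(t-),M(t))$ has law $\pi_t$ for every $t$.
\end{Prop}

In this section no path regularity is assumed, and $M(t\pm)$ are limits in $L^2$.

We first work with a finite ordered martingale $M_0,\dots,M_m$ in $I$, with marginals $\nu_k$. For Borel functions $z_k:I\to I$ put
\[C_k(c)=\E(M_k-c)^+,\qquad w^z_k(c)=\E[z_k(M_k)(M_k-c)^+].\]
Write $\Delta C_k=C_{k+1}-C_k\ge0$, and likewise $\Delta w^z_k$. The quantity
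\[r_k(z)=\sum_{i\in\{k,k+1\}}\int\big|\Delta w^z_k-z_i\,\Delta C_k\big|\,\d\nu_i\]
measures the failure of Dupire's equation $\partial_tw=z\,\partial_tC$. It depends only on $z$ and on the marginals. Fix an increasing $v_0:I\to I$, and define the reversed martingale
\[N_k=v_k(M_k)=\E[v_0(M_0)\mid M_k].\]
The functions $v_k$ are increasing.

\subsection*{First step}
We show that $v$ almost solves Dupire's equation.

\begin{Lem}\label{lem:cross}
If $\E|M_{k+1}-M_k|\le\delta$ for all $k$ in a set $K$, then $\sum_{k\in K}r_k(v)\le60\,\delta^{1/3}$.
\end{Lem}

\begin{proof}
\emph{Reduction to crossings.} Let
\[\Lambda=\E[(M_{k+1}-c)^+\mid M_k]-(M_k-c)^+=\E[(c-M_{k+1})^+\mid M_k]-(c-M_k)^+\ge0 .\]
For $y\in I$ we have $\Delta w^v_k(c)-y\Delta C_k(c)=\E[(N_k-y)\Lambda]$. By the two expressions for $\Lambda$, this is at most, in absolute value,
\[\Xi(y,c)=\E[(y-N_k)^+(M_{k+1}-c)^+]+\E[(N_k-y)^+(c-M_{k+1})^+].\]
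The function $\Xi$ is convex in each variable. Since $M_k=\E[M_{k+1}\mid M_k]$ and $N_{k+1}=\E[N_k\mid M_{k+1}]$, Jensen's inequality bounds both $\E\,\Xi(N_k,M_k)$ and $\E\,\Xi(N_{k+1},M_{k+1})$ by $\E\,\Xi(N_k,M_{k+1})$. With primes denoting an independent copy, we get
\[r_k(v)\le4\chi_k,\qquad \chi_k=\E[(N'_k-N_k)^+(M_{k+1}-M'_{k+1})^+].\]

\emph{Quantile coordinates.} Let $h,h^*,\kappa,\kappa^*$ be the left-continuous quantile functions of $M_k,M_{k+1},N_k,N_{k+1}$. Randomizing independently within atoms, we find uniform variables $U,U^*$ with
\[M_k=h(U),\quad N_k=\kappa(U),\quad M_{k+1}=h^*(U^*),\quad N_{k+1}=\kappa^*(U^*).\]
The chain $(U,M_k,M_{k+1},U^*)$ is Markov. So $(U,U^*)$ is TP$_2$, and
\begin{equation}\label{eq:cond}
\E[h^*(U^*)\mid U]=h(U),\qquad \E[\kappa(U)\mid U^*]=\kappa^*(U^*).
\end{equation}
Put $G(a,b)=a\wedge b-\P(U\le a,U^*\le b)\ge0$ and $R(a,b)=G(a,b)+|a-b|$. By Fubini's theorem,
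\begin{equation}\label{eq:chi}
\begin{split}
\chi_k&=\iint\P(U\le a,U^*>b)\,\P(U>a,U^*\le b)\,\d\kappa(a)\,\d h^*(b)\\
&=\iint GR\,\d\kappa\,\d h^* .
\end{split}
\end{equation}
For bounded increasing $f,g$, Hoeffding's identity reads
\[B(f,g):=\int_0^1fg-\E[f(U)g(U^*)]=\iint G(a,b)\,\d f(a)\,\d g(b)\ge0 .\]

\emph{A first-order bound.} Since $B(h^*,\kappa)\ge0$,
\begin{align*}
B(\kappa,h^*)\le B(\kappa,h^*)+B(h^*,\kappa)&=\E\big[(\kappa(U)-\kappa(U^*))(h^*(U)-h^*(U^*))\big]\\
&\le B(\kappa,\kappa)+B(h^*,h^*).
\end{align*}
By \eqref{eq:cond},
\[B(\kappa,\kappa)+B(\kappa,\kappa^*)=\E N_k^2-\E N_{k+1}^2,\qquad B(h^*,h^*)+B(h,h^*)=\E M_{k+1}^2-\E M_k^2 .\]
Variances on $I$ are at most $1/4$. So the sum over $k$ of $B(\kappa,h^*)=\iint G\,\d\kappa\,\d h^*$ is at most $1/2$.

\emph{A second-order bound.} Let $p(a)=\int_0^1G(a,b)\,\d b$ and $q(b)=\int_0^1G(a,b)\,\d a$. Put $\Gamma(a,b)=\P(U\le a,U^*>b)$, which equals $G(a,b)$ when $a\le b$. Let $a<b'<a'<b$. Inequality \eqref{eq:TP} for the intervals $(0,a]<(a,a']$ and $(b',b]<(b,1)$ is equivalent to
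\[\Gamma(a,b)\Gamma(a',b')\le\Gamma(a,b')\Gamma(a',b).\]
As $\Gamma(a',b')\ge a'-b'$, we get $G(a,b)(a'-b')\le G(a,b')G(a',b)$. Integrating over $a'$ and $b'$ gives
\[G(a,b)|a-b|^3\le6\,p(a)q(b).\]
The case $a>b$ follows by considering $(1-U,1-U^*)$. Next, $G$ is $1$-Lipschitz in each variable and vanishes on the boundary of the square. So $G(a,b)^2\le p(a)\wedge q(b)$. Altogether $GR^3\le4G^4+4G|a-b|^3\le28\,p(a)q(b)$, and therefore
\[\iint GR^3\,\d\kappa\,\d h^*\le28\,B(\kappa,\id)\,B(\id,h^*).\]
By \eqref{eq:cond}, the nonnegative terms $B(\kappa,\id)=\int_0^1u(\kappa-\kappa^*)(u)\,\d u$ telescope in $k$, with sum at most $1/2$. For $k\in K$,
\[B(\id,h^*)=\int_0^1u(h^*-h)(u)\,\d u\le\int_0^1|h^*-h|\le\E|M_{k+1}-M_k|\le\delta .\]
Using $R\le\eps+R^3/\eps^2$ in \eqref{eq:chi}, we get $\sum_{k\in K}\chi_k\le\eps/2+14\delta/\eps^2$. Take $\eps=\delta^{1/3}$.
\end{proof}

\subsection*{Second step}
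We show that Dupire's equation dissipates an energy. For a signed measure $\sigma$ on $I$ of total mass zero, let $\|\sigma\|^2=\int_0^1\sigma((c,1])^2\,\d c$.

\begin{Lem}\label{lem:energy}
Assume that $z_0=v_0$, that $\nu_k(z_k)$ does not depend on $k$, and that $z_{k+1}(M_{k+1})=\E[z_k(M_k)\mid M_{k+1}]$ for all $k$ outside a set $K$. Then
\[\|(z_m-v_m)\nu_m\|^2\le\sum_{k\in K}\big(r_k(z)+r_k(v)\big).\]
\end{Lem}

\begin{proof}
Let $\sigma_k=(z_k-v_k)\nu_k$, so that $\sigma_0=0$. The scalar product associated with $\|\cdot\|$ is $-\iint(x-c)^+\sigma(\d x)\sigma'(\d c)$. Hence
\begin{align*}
\|\sigma_{k+1}\|^2-\|\sigma_k\|^2&=-\sum_{i\in\{k,k+1\}}\int(\Delta w^z_k-\Delta w^v_k)(z_i-v_i)\,\d\nu_i\\
&\le r_k(z)+r_k(v)-\sum_{i\in\{k,k+1\}}\int(z_i-v_i)^2\Delta C_k\,\d\nu_i ,
\end{align*}
and the last sum is nonnegative.

It remains to prove that $\|\sigma_{k+1}\|\le\|\sigma_k\|$ for $k\notin K$. For such $k$ we have $\sigma_{k+1}(f)=\sigma_k(Qf)$, where $Qf(M_k)=\E[f(M_{k+1})\mid M_k]$. For Lipschitz $f$, choose $Qf$ continuous, affine on the gaps of $\operatorname{supp}\nu_k$ and constant on each side of its convex hull. By Lemma~\ref{lem:lip}, $A:f'\mapsto(Qf)'$ is a positive linear operator on $L^\infty(I)$ with $A1\le1$. Since $Q$ reduces oscillations, $\int A\theta\le\int\theta$ for $\theta\ge0$. Now $(A\theta)^2\le A(\theta^2)A1$, so $A$ contracts the $L^2(I)$ norm. The claim follows from $\|\sigma\|=\sup\{\sigma(f):f\text{ Lipschitz},\ \int f'^2\le1\}$.
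\end{proof}

\subsection*{Third step}
We now prove Proposition~\ref{prop:mart}. Let $M$ be an ordered martingale on $[s,t]$ and let $\delta>0$. Since $\E M(r)^2$ is monotone in $r$, there is a partition $s=s_0<\dots<s_l=t$ of mesh at most $\delta$ with $\E(M(s_{i+1}-)-M(s_i+))^2\le\delta^2$ for all $i$. By Lemma~\ref{lem:lip},
\begin{equation}\label{eq:chain}
M(s_0),\ M(s_0+),\ M(s_1-),\ M(s_1),\ \dots,\ M(s_l-),\ M(s_l)
\end{equation}
is an ordered martingale. We let $K$ be the set of its steps from some $s_i+$ to $s_{i+1}-$.

\emph{Uniqueness.} Let $M$ and $\hat M$ be two solutions. Let $v$ and $z$ be the regression functions of the same increasing $v_0$ along their respective chains \eqref{eq:chain}. The steps outside $K$ have the same law for both, so Lemma~\ref{lem:energy} applies. Lemma~\ref{lem:cross}, used for $M$ and for $\hat M$, bounds its right side by $120\,\delta^{1/3}$. The left side does not depend on $\delta$, so it vanishes. As $v_0$ is arbitrary, $(M(s),M(t))$ and $(\hat M(s),\hat M(t))$ have the same law. Both processes are Markov, so they have the same law.

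\emph{Existence.} We first construct a TP$_2$ martingale coupling of any two laws on $I$ in convex order, by the method of Chacon and Walsh \cite{CW}. Let $C\le C'$ be their functions $c\mapsto\int(x-c)^+$. Replacing $C$ by its maximum with a supporting line of $C'$ amounts to sweeping the mass of an interval to its endpoints while preserving the mean. This kernel is TP$_2$. Use successively the supporting lines at all rational points. Lemma~\ref{lem:TP}(c) and (a) give the coupling in the limit.

For a finite set of times $t_1<\dots<t_l$, form a Markov chain indexed by $t_1-,t_1,\dots,t_l-,t_l$, using alternately the $\pi_{t_i}$ and couplings of this kind. Take a cluster point as the finite set increases. By Lemma~\ref{lem:lip} it is an ordered martingale. Its variable with index $t-$ is the left limit in $L^2$, because the second moments converge. \qed

\section{Proof of Theorems~\ref{thm:class} and~\ref{thm:stone}}

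By \ref{D1}, continuous versions of conditional expectations are unique. So the $P_{s,t}$ are Markov kernels satisfying the Chapman--Kolmogorov equations, and $P_{s,t}(x,\cdot)\preceq P_{s,t}(y,\cdot)$ for all $x<y$. The left limit $P_{s-,t}f$ is the continuous version of $\E[f(X(t))\mid X(s-)]$. In particular, if $X$ has only catastrophes,
\begin{equation}\label{eq:left}
P_{s-,t}f=(P_{s,t}f)\circ j_s .
\end{equation}

\subsection*{First step}
We prove Theorem~\ref{thm:class}(i). If $X$ is regular, then $M(t)=S_t(X(t))$ is an ordered martingale, so the triplet is admissible. By Proposition~\ref{prop:mart} the triplet determines the law of $M$, and hence that of $X(t)=S_t^{-1}(M(t))$.

Conversely, take an admissible triplet and let $M$ be given by Proposition~\ref{prop:mart}. It is right-continuous in $L^2$, so we may take it c\`adl\`ag. The map $t\mapsto S_t^{-1}\in C(I)$ is c\`adl\`ag by Lemma~\ref{lem:graph}. Thus $X(t)=S_t^{-1}(M(t))$ is c\`adl\`ag with marginals $\mu_t$. It is ordered, because $M(t)=S_t(X(t))$ a.s.

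To check \ref{D2}, it suffices by linearity and density to take $f=\phi\circ S_t$ with $\phi$ increasing and $1$-Lipschitz. By Lemma~\ref{lem:lip} we can take $P_{s,t}f=\tilde\phi_s\circ S_s$ with $\tilde\phi_s$ $1$-Lipschitz. These functions form a relatively compact subset of $C(I)$. A limit point as $s\downarrow r$ is a continuous version of $\E[f(X(t))\mid X(r)]$, and a limit point as $s\uparrow r$ is a continuous version of $\E[f(X(t))\mid X(r-)]$. Each is unique, which gives \ref{D2}. Since $X(T)=M(T)$, the scale function of $X$ is $S$, and $X$ has the prescribed triplet.

If $\nu_{t-}=\nu_t$, then $M(t-)=M(t)$ and $S_{t-}(I)=S_t(I)$, so we can take $j_t=S_t^{-1}\circ S_{t-}$. The converse follows from \eqref{eq:left}.

\subsection*{Second step}
We prove Theorem~\ref{thm:class}(ii). Let $\tau$ be the infimum of the times $s$ such that $S_r$ is nonconstant for all $r\in[s,T]$. Let $\tau\le s<T$ and $0<x<y<1$. As $r\downarrow s$, the increasing functions $P_{s,r}\id$ tend to $\id$ in $L^1(\mu_s)$. So $P_{s,r}(x,\cdot)\ne P_{s,r}(y,\cdot)$ for some $r>s$. These laws have full support, and $S_r$ is continuous and nonconstant. Lemma~\ref{lem:TP}(d) gives $S_s(x)<S_s(y)$.

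Thus $S_s$ is strictly increasing for all $s\in[\tau,T]$, and so is $S_{s-}$ by \eqref{eq:left}. If $\tau>0$, then $S_r$ would be nonconstant for $r$ slightly below $\tau$, a contradiction. So $\tau=0$.

\subsection*{Third step}
We prove Theorem~\ref{thm:stone}. Necessity is clear, since $S^n_t\mu^n_t=\E[X_n(T);X_n(t)\in\cdot\,]$. For sufficiency, Lemma~\ref{lem:auto} reduces the problem to finite-dimensional distributions.

Let $(Y,M)$ be a limit point of $(X_n(t),S^n_t(X_n(t)))_{t\le T}$. By Lemma~\ref{lem:lip}, $M$ is an ordered martingale. By Lemma~\ref{lem:graph}, $M(t)=S_t(Y(t))$, so $M(t)$ has law $\nu_t$. Condition \ref{A2} gives
\[\lim_{s\uparrow t}\limsup_n\E|X_n(s)-X_n(t-)|=0 .\]
So assumption ii) shows that $(M(t-),M(t))$ has law $\pi_t$ when $\nu_{t-}\ne\nu_t$. At other times this is automatic. By Proposition~\ref{prop:mart}, $Y(t)=S_t^{-1}(M(t))$ has the finite-dimensional distributions of $X$. \qed

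\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

Necessity is clear. We prove sufficiency in a slightly stronger form.

\begin{Prop}\label{prop:two}
Let $X$ be a diffusion with only catastrophes and let $X_n$ be ordered. Let $\phi:I\to I$ be strictly increasing and let $\phi_n:I\to I$ be increasing. Put
\begin{align*}
N(t)&=v_t(X(t))=\E[\phi(X(0))\mid X(t)],\\
N_n(t)&=v^n_t(X_n(t))=\E[\phi_n(X_n(0))\mid X_n(t)].
\end{align*}
If $\mu^n_t\to\mu_t$ and $v^n_t\mu^n_t\to v_t\mu_t$ uniformly in $t$, then $X_n\to X$. Moreover, $\E[\phi_n(X_n(0))F(X_n)]\to\E[\phi(X(0))F(X)]$ for every continuous function $F$ of finitely many coordinates.
\end{Prop}

The idea is to use $v$ as a scale function in reversed time. We first have to show that $v_t$ is strictly increasing. A second difficulty is that $N_n$ need not converge to $N$: near an atom of $\mu_t$, such as an absorbing state, $X_n$ may store information that is invisible in the limit. The third step shows that this information has no effect.

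\subsection*{First step}
We show that $v_t$ is strictly increasing. Let $f_1,f_2\ge0$ be continuous, with $\operatorname{supp}f_1<\operatorname{supp}f_2$ and $\mu_t(f_i)=1$. For $s\le t$, let $\lambda^i_s$ be the law of $X(s)$ under the probability $f_i(X(t))\P$. Then $\lambda^1_s\preceq\lambda^2_s$. The measure $\lambda^i_s$ has the continuous density $P_{s,t}f_i$ with respect to $\mu_s$, so it is not a Dirac mass. We claim that
\begin{equation}\label{eq:distinct}
\lambda^1_s\ne\lambda^2_s\qquad\text{for all }s\le t .
\end{equation}
Suppose not, and let $\tau$ be the supremum of the times of equality. By \eqref{eq:left} equality holds at $\tau$, so $\tau<t$. For $s\in(\tau,t)$ let $\psi_s(X(s))=\E[X(\tau)\mid X(s)]$. By the Markov property, $\lambda^i_s(\psi_s)=\lambda^i_\tau(\id)$, which does not depend on $i$. By Lemma~\ref{lem:TP}(d), $\psi_s(X(s))$ is a.s.\ constant under $f_1(X(t))\P$. But
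\[\E|\psi_s(X(s))-X(\tau)|\le2\,\E|X(s)-X(\tau)|\to0\qquad\text{as }s\downarrow\tau .\]
So $\lambda^1_\tau$ is a Dirac mass. This contradiction proves \eqref{eq:distinct}.

If $v_t$ were constant on an open interval, we could support $f_1$ and $f_2$ in it. Then $\lambda^i_0(\phi)=\mu_t(f_iv_t)$ would not depend on $i$. By \eqref{eq:distinct} and Lemma~\ref{lem:TP}(d), $\lambda^1_0$ would be a Dirac mass. Hence $v_t$ is strictly increasing.

The curve $(\mu_t,v_t\mu_t)$ is c\`adl\`ag, with $v_{t-}=v_t\circ j_t$. So Lemma~\ref{lem:auto} applies, and it remains to identify an arbitrary limit point $(Y,\tilde N)$ of $(X_n,N_n)$. Put $g_t=v_t^{-1}$. By Lemmas~\ref{lem:lip} and~\ref{lem:graph}, $\tilde N$ is an ordered reversed martingale, $Y(t)$ has law $\mu_t$, and
\begin{equation}\label{eq:Y}
Y(t)=g_t(\tilde N(t)),\qquad \E[\tilde N(t)\mid Y(t)]=v_t(Y(t)).
\end{equation}
Lemma~\ref{lem:graph} also shows that $t\mapsto g_t\in C(I)$ is c\`adl\`ag, with $g_{t-}=j_t^{-1}\circ g_t$.

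\subsection*{Second step}
We derive Dupire's equation for $X$. Fix $t$ and a continuous increasing $f:I\to I$. For $s\le t$ and $c\in I$ put
\[z_s(c)=P_{s,t}f(g_s(c)),\qquad W(s)=z_s(N(s))=P_{s,t}f(X(s)).\]
Each $z_s$ is increasing. By \eqref{eq:left} the jumps of $P_{s,t}f$ and $g_s$ cancel, so $s\mapsto z_s\in C(I)$ is continuous. Let $\omega$ be its modulus of continuity. By \eqref{eq:left} and Lemma~\ref{lem:paths}, the martingale $W$ is continuous. Let
\[C_s(c)=\E(N(s)-c)^+,\qquad w_s(c)=\E[z_s(N(s))(N(s)-c)^+],\]
and define $\tilde C$ and $\tilde w$ in the same way from $\tilde N$. Both $C_s(c)$ and $\tilde C_s(c)$ decrease in $s$. We claim that, as a Riemann--Stieltjes integral in $s$,
\begin{equation}\label{eq:dupire}
w_b(c)-w_a(c)=\int_a^bz_s(c)\,\d C_s(c),\qquad 0\le a<b\le t .
\end{equation}

For $r<s$ let
\[\ell_{r,s}=(N(r)-c)^+-(N(s)-c)^+-\mathbf 1_{\{N(s)>c\}}(N(r)-N(s))\ge0 .\]
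Since $W$ is a martingale and $\E[N(r)\mid X(s)]=N(s)$,
\[C_r(c)-C_s(c)=\E\,\ell_{r,s},\qquad w_r(c)-w_s(c)=\E[W(s)\ell_{r,s}].\]
If $\ell_{r,s}>0$, then $c$ lies between $N(r)$ and $N(s)$. If for instance $N(s)\le c\le N(r)$, then $W(s)\le z_s(c)\le W(r)+\omega(s-r)$. In both cases,
\[|W(s)-z_s(c)|\le\omega(s-r)+|W(s)-W(r)|.\]
Along a partition of $[a,b]$, the maximum of the right side tends to $0$ in $L^2$ with the mesh. The sum of the $\ell_{r,s}$ has $L^2$ norm at most $2$, by orthogonality of the increments of $N$. The Cauchy--Schwarz inequality gives \eqref{eq:dupire}.

\subsection*{Third step}
We show that the same equation holds for $\tilde N$:
\begin{equation}\label{eq:dupire2}
\tilde w_b(c)-\tilde w_a(c)=\int_a^bz_s(c)\,\d\tilde C_s(c).
\end{equation}
The function $g_s$ maps both $\tilde N(s)$ and $v_s(Y(s))$ to $Y(s)$. So these two variables lie on the same side of $c$ unless $Y(s)=g_s(c)$. By \eqref{eq:Y}, the nonnegative variable
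\[\E[(\tilde N(s)-c)^+\mid Y(s)]-(v_s(Y(s))-c)^+\]
therefore vanishes outside $\{Y(s)=g_s(c)\}$. Its mean is $e_s(c):=\tilde C_s(c)-C_s(c)$. Multiplying it by $P_{s,t}f(Y(s))$ and taking expectations gives
\begin{equation}\label{eq:e}
\tilde w_s(c)=w_s(c)+z_s(c)e_s(c).
\end{equation}
If $e_s(c)>0$, then $g_s(c)$ is an atom of $\mu_s$. There are countably many atoms and $g_s$ is continuous. So $g_s$, and hence $z_s$, is constant on every interval on which $e_s>0$.

We claim that if $e_{s-}(c)>0$, then $r\mapsto z_r(c)$ is constant on a left neighborhood of $s$. The function $e_{s-}$ is continuous and vanishes at $0$ and $1$. Let $J$ be the component of $\{e_{s-}>0\}$ containing $c$. The convex function $C_{s-}$ is not affine on $J$, for otherwise $e_{s-}$ would be convex and positive on $J$ and would vanish at its ends. So there is a smooth $\theta\ge0$, compactly supported in $J$, such that
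\[m(r):=\E\,\theta(N(r))=\int\theta''C_r\quad\text{satisfies}\quad m(s-)>0 .\]
As $r\uparrow s$, $e_r\to e_{s-}$ uniformly. Hence, for $r$ in some interval $[s-\eps,s)$, the function $z_r$ takes a single value $\zeta(r)$ on a fixed interval containing $c$ and $\operatorname{supp}\theta$, and $m(r)$ is bounded away from $0$. For these $r$ we have $\int\theta''w_r=\zeta(r)m(r)$. Integrating \eqref{eq:dupire} against $\theta''$ gives $\d(\zeta m)=\zeta\,\d m$. As $m$ has bounded variation, so do $\zeta m$ and the continuous function $\zeta$. Thus $m\,\d\zeta=0$, and $\zeta$ is constant. This proves the claim.

Now consider a cell $[r,r']$ of a partition of $[a,b]$. If $e_{s-}(c)>0$ for all $s\in(r,r']$, then the claim and continuity give $z_r(c)=z_{r'}(c)$. Otherwise $e_s(c)$ takes arbitrarily small values in the cell. The integral $\int_a^be_s(c)\,\d z_s(c)$ exists, because $e$ has bounded variation and $z$ is continuous. Its Riemann sums can be made arbitrarily small by the choice of tags, so it vanishes. Integration by parts gives $\d(ze)=z\,\d e$. Together with \eqref{eq:dupire} and \eqref{eq:e}, this proves \eqref{eq:dupire2}.

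\subsection*{Fourth step}
Fix $s<t$ and $\delta>0$. Let $(M_k)$ be the chain \eqref{eq:chain} for $\tilde N$ run backwards from $t$ to $s$, with its set of steps $K$. We attach the function $z_r$ to each of the indices $r-$, $r$ and $r+$, and apply Lemma~\ref{lem:energy} with the initial function $z_t=f\circ g_t$.

Let us check its hypotheses. By \eqref{eq:Y}, $z_r(\tilde N(r))$ has the law of $W(r)$, and
\[\E[\tilde N(r)z_r(\tilde N(r))]=\E[\phi(X(0))W(r)].\]
By continuity of $z$ and $W$, both facts remain true with $\tilde N(r\pm)$ in place of $\tilde N(r)$. So $\nu_k(z_k)$ is constant. Moreover, Lemma~\ref{lem:young} gives $z_r(\tilde N(r\pm))=z_r(\tilde N(r))$ a.s., which is what is required for the steps outside $K$.

For $k\in K$, equation \eqref{eq:dupire2} gives $r_k(z)\le\omega(\delta)\int\Delta C_k\,\d(\nu_k+\nu_{k+1})$. Since $\nu_k$ and $\nu_{k+1}$ have the same mean, $\int C_{k+1}\,\d\nu_k=\int C_k\,\d\nu_{k+1}$. So these nonnegative integrals telescope, with sum at most $1$. By Lemma~\ref{lem:cross}, the bound in Lemma~\ref{lem:energy} is at most $\omega(\delta)+60\,\delta^{1/3}$. Letting $\delta\to0$, we obtain
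\[\E[f(Y(t))\mid\tilde N(s)]=z_s(\tilde N(s))=P_{s,t}f(Y(s)).\]
The process $\tilde N$ is Markov, and the functions $f$ span a dense subspace of $C(I)$. So $Y$ is Markov with kernels $P_{s,t}$ in the filtration of $\tilde N$. Finally, $Y(0)$ has law $\mu_0$ and $\E[\tilde N(0)\mid Y(0)]=\phi(Y(0))$. Both conclusions of Proposition~\ref{prop:two} follow. Taking $\phi_n=\phi=\id$ gives Theorem~\ref{thm:two}. \qed

\section{Scaling limits of birth-and-death processes and random walks}\label{sec:appl}

\subsection*{Which limits occur}
Birth-and-death processes produce every regular diffusion with only catastrophes, however singular it is.

\begin{corollary}
Let $X$ be a regular diffusion with only catastrophes. Then there are finite birth-and-death processes $M_n$ with bounded time-dependent rates, and strictly increasing maps $h^n_t$, such that $X_n(t)=h^n_t(M_n(t))$ satisfies $X_n\to X$.
\end{corollary}

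\begin{proof}
Sweep each point of $I$ to its two neighbors in $\{0,1/n,\dots,1\}$, preserving the mean, and apply this kernel to $\nu_t$. Interpolate linearly in $t$ between the multiples of $T/n$. Then mix, with weight $1/n$, with the uniform law on the grid. The resulting laws $\nu^n_t$ increase in the convex order. They converge uniformly to $\nu_t$, because $\nu$ is continuous.

Put $C^n_t(c)=\int(x-c)^+\nu^n_t(\d x)$. Let $M_n$ start from $\nu^n_0$ and jump from $c$ to each neighbor at rate $n\,\partial_tC^n_t(c)/\nu^n_t(\{c\})$. This rate is bounded and vanishes at $0$ and $1$. Differentiating
\[\nu^n_t(\{c\})=n\big(C^n_t(c+1/n)-2C^n_t(c)+C^n_t(c-1/n)\big)\]
gives the forward equation of $M_n$. So $M_n$ is a martingale with marginals $\nu^n_t$. Take $h^n_t=(1-1/n)S_t^{-1}+\id/n$. Then $X_n$ is ordered and $\E[X_n(T)\mid X_n(t)]=M_n(t)$. The functions $S_t^{-1}$ are equicontinuous, so Theorem~\ref{thm:stone} applies.
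\end{proof}

\subsection*{Two starting points}
For irreducible limits, the two initial laws of Theorem~\ref{thm:two} can be replaced by two Dirac masses.

\begin{corollary}\label{cor:points}
Let $(P_{s,t})$ be the kernels of an irreducible diffusion with only catastrophes. Let $X^x$ and $X^y$ be Markov processes with these kernels, started from $0<x<y<1$. Let $X_n$ be ordered, with $X_n(0)$ uniform on two points $x_n<y_n$, and let $X^x_n$ and $X^y_n$ be its versions conditioned on these starting points. Assume that the laws of $X^x_n(t)$ and $X^y_n(t)$ converge to $P_{0,t}(x,\cdot)$ and $P_{0,t}(y,\cdot)$, locally uniformly on $(0,T]$. Then $X^x_n\to X^x$ and $X^y_n\to X^y$ on $[\eps,T]$, for every $\eps>0$.
\end{corollary}

\begin{proof}
Let $X$ be the equal mixture of $X^x$ and $X^y$. By \eqref{eq:left} it satisfies $X(t)=j_t(X(t-))$. So it is a diffusion with only catastrophes on every $[s,T]$ with $s>0$. Let $v_t(X(t))=\P(X(0)=y\mid X(t))$, and define $v^n_t$ likewise.

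Suppose that $v_\eps$ is constant on an open interval. Take $f_1,f_2$ supported there and $\lambda^i_s$ as in the first step of Section~\ref{sec:two}, with $t=\eps$. For $0<s<\eps$ we have $\lambda^1_s(v_s)=\lambda^2_s(v_s)$. By \eqref{eq:distinct} and Lemma~\ref{lem:TP}(d), $v_s$ is $\lambda^1_s$-a.e.\ constant. By irreducibility, the density of $\lambda^1_s$ is positive on $(0,1)$. So $P_{0,s}(x,\cdot)$ and $P_{0,s}(y,\cdot)$ are proportional on $(0,1)$, which is impossible for small $s$.

Hence $v_\eps$ is strictly increasing, and Proposition~\ref{prop:two} applies on $[\eps,T]$ with $\phi=v_\eps$ and $\phi_n=v^n_\eps$. On this interval, the laws of $X^y_n$ and $X^x_n$ have densities $2\phi_n(X_n(\eps))$ and $2-2\phi_n(X_n(\eps))$ with respect to that of $X_n$. So their finite-dimensional distributions converge. The densities are at most $2$, and the same holds for the limits, so \eqref{eq:osc} carries over. We conclude as in Lemma~\ref{lem:auto}.
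\end{proof}

For example, let $Z_n$ be a walk on $\mathbb Z$ with steps $\pm1$, whose step probabilities are arbitrary functions of $n$, of time and of position. Suppose that, started from $0$ and from $2\lfloor\sqrt n\rfloor$, the law of $Z_n(\lfloor nt\rfloor)/\sqrt n$ converges to $\mathcal N(0,t)$ and to $\mathcal N(2,t)$, locally uniformly in $t>0$. By Corollary~\ref{cor:points} on $[-\infty,\infty]$, both walks converge to Brownian motion on compact subsets of $(0,\infty)$. Thus two central limit theorems imply the invariance principle, with no ellipticity, stationarity or mixing assumption. One starting point would not identify the limit: for a Brownian motion $B$, the ordered process $t^{-1/2}B(t^2)$ also has the marginals $\mathcal N(0,t)$.

\end{document}
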